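\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}

\title{\textbf{The transversal slices of quasi-homogeneous map germs of corank $2$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all the weights and degrees of corank $2$, finitely determined, quasi-homogeneous map germs from $(\CC^2,0)$ to $(\CC^3,0)$. For each of them we list the embedded topological types of the generic plane sections of the images, and we prove that every type in the list occurs. This solves a problem of O.N. Silva, who treated corank $1$. As an application, we characterize the germs in this class for which every topologically trivial unfolding is Whitney equisingular.
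\end{abstract}

\section{Introduction}

Let $f=(f_1,f_2,f_3):(\CC^2,0)\to(\CC^3,0)$ be a finitely determined holomorphic map germ. Its \textit{transversal slice} $\gamma_f$ is the intersection of $f(\CC^2)$ with a generic plane through the origin. This plane curve was studied by Marar and Nu\~no-Ballesteros \cite{MN2} in corank $1$. In any corank, its Milnor number is one of two invariants which control Whitney equisingularity \cite{MNP}.

We say that $f$ has \textit{type} $(d_1,d_2,d_3;a,b)$ if each $f_i$ is quasi-homogeneous of degree $d_i$ for coprime positive weights $a,b$ of the variables $x,y$. We always order the coordinates so that
\[
a\geq b\qquad\text{and}\qquad d_1\leq d_2\leq d_3 .
\]
Silva \cite[Th. 1.1]{S} proved that if $f$ has corank $1$, then $\gamma_f$ has two or three characteristic exponents, and that they depend only on the type. (As in \cite{S}, the multiplicity is counted as the first characteristic exponent.)

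Corank $2$ behaves differently. For small $t\neq0$, the germs
\begin{equation}\label{three}
\begin{gathered}
(x^2+txy,\ x^2y+xy^2+y^3,\ x^5+y^5),\qquad (x^2,\ x^2y+xy^2+y^3,\ x^5+y^5),\\
(x^2-xy+y^2,\ x^3,\ y^5)
\end{gathered}
\end{equation}
are finitely determined of type $(2,3,5;1,1)$, and Ruas and Silva \cite[Sec. 5]{RS} found that their slices have Milnor numbers $45$, $46$ and $47$. In view of such examples, the following problem is posed in \cite[Sec. 4.2]{S}.

\medskip
\noindent\textbf{Problem:} Given a type, find all the embedded topological types of $\gamma_f$, as $f$ runs over the corank $2$ finitely determined germs of that type.
\medskip

In the first part of this paper we solve this problem completely. We must first know which types occur. Pe\~nafort Sanchis \cite{P} showed that $(x^{d_1},y^{d_2},(x+y)^{d_3})$ is finitely determined for pairwise coprime degrees. On the other hand, distinct weights are impossible for the germs $(x^2,y^2,h)$ by \cite{MN1}, and for corank $2$ reflected graphs by \cite{GS}. In general the answer is as follows.

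\begin{theorem}\label{types}
A corank $2$ finitely determined map germ of type $(d_1,d_2,d_3;a,b)$ exists if and only if the type belongs to one of the following disjoint families.
\begin{itemize}
\item[\rm(I)] $a=b=1$, $d_1\geq2$, $\gcd(d_1,d_2,d_3)=1$, and $\gcd(d_i,d_j)\leq2$ for $i\neq j$.
\item[\rm(II)] $(a,b)=(2,1)$, and the degrees are, in some order, $2m,2n,l$, where $m,n,l\geq2$ are pairwise coprime and $l$ is odd.
\item[\rm(III)] $a>b$, $b\in\{1,2\}$, and the degrees are, in some order, $2a,\ am+b,\ an+b$, where $1\leq m<n$, $m+n$ is odd and $\gcd(am+b,an+b)=1$.
\end{itemize}
\end{theorem}

The divisibility conditions in (I) are the ones found by Farnik, Jelonek and Ruas \cite{FJR} for homogeneous germs from $\CC^3$ to $\CC^3$. To describe the slices we regroup the types. Each of them falls in exactly one of three cases.
\begin{itemize}
\item \textbf{Case A:} $d_1<d_2$, $\gcd(d_2,d_3)=1$ and $N:=d_1/(ab)$ is an integer. This includes (II) with $d_1$ even and (III) with $m\geq2$.
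\item \textbf{Case B:} the family is (I) or (II), and $\gcd(d_2,d_3)=2$. Then $d_1$ is odd.
\item \textbf{Case C:} $(d_1,d_2,d_3)=(a+b,2a,an+b)$ with $n\geq2$ even. This is (I) with $d_1=d_2$, together with (III) with $m=1$.
\end{itemize}

In Case A one more piece of information is needed. A \textit{block} is a symbol $[k]$, of size $k$, or a symbol $[k,1]$, of size $k+1$, where $k\geq1$. A \textit{pattern of size} $N$ is an unordered list of blocks, repetitions allowed, whose sizes add up to $N$. In Case A the polynomial $f_1$ has $N$ irreducible factors, counted with multiplicity, and $f_3^{d_2}/f_2^{d_3}$ is a non-zero constant on the curve defined by each factor. We will see that at most two distinct factors give the same constant, and that one of the two is then simple. The \textit{pattern of} $f$ has a block $[k,1]$ for each such pair, of multiplicities $k$ and $1$, and a block $[k]$ for each remaining factor of multiplicity $k$.

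\begin{theorem}\label{main}
Let $f$ be a corank $2$ finitely determined map germ of type $(d_1,d_2,d_3;a,b)$, and set $\delta=d_2-d_1$.

\medskip
\noindent{\rm(A)} In Case A, the branches of $\gamma_f$ are distributed among the blocks of the pattern of $f$. A block $[k]$ gives $g=\gcd(k,\delta)$ branches with characteristic exponents
\[
\frac{kd_2}{g},\qquad \frac{kd_3}{g},\qquad \frac{kd_3+\delta}{g},
\]
the last one being omitted if $g=k$. A block $[k,1]$ gives the same branches and one more, with exponents $d_2,d_3$. Two branches of multiplicities $ed_2$ and $e'd_2$ have intersection multiplicity $ee'(d_2d_3+\delta/k)$ if they come from the same block $[k]$ or $[k,1]$, and $ee'd_2d_3$ otherwise.

For each type in Case A, every pattern of size $N$ occurs, and different patterns give different embedded topological types. Hence the number $c_N$ of topological types of slices is given by
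\[
\sum_{N\geq0}c_Nq^N=(1-q)\prod_{k\geq1}(1-q^k)^{-2}=1+q+3q^2+5q^3+10q^4+16q^5+\cdots .
\]

\noindent{\rm(B)} In Case B, $\gamma_f$ has $\lfloor d_1/a\rfloor$ branches with exponents $d_2,\ d_3,\ d_3+\delta$ and, if $a=2$, one more branch with exponents $d_2/2,\ d_3/2$. Two branches of multiplicities $e$ and $e'$ have intersection multiplicity $ee'd_3/d_2$.

\medskip
\noindent{\rm(C)} In Case C, $\gamma_f$ has two branches, one with exponents $2,\ n+1$ and one with exponents $d_2/b,\ d_3/b$. Their intersection multiplicity is $2d_3/b$.
\end{theorem}

The second part concerns unfoldings. Ruas conjectured that topologically trivial unfoldings of finitely determined germs from $\CC^2$ to $\CC^3$ are Whitney equisingular, and counterexamples were given in \cite{RS}. For quasi-homogeneous germs of corank $1$, Silva and Silva Jr. \cite{SS} proved that topologically trivial unfoldings have non-negative degree, and that the conjecture holds under a minimality hypothesis on the slice. We extend the first of these results to corank $2$ (Proposition \ref{upper}). Together with Theorem \ref{main}, it gives a necessary and sufficient condition.

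\begin{theorem}\label{ruas}
Let $f$ be a corank $2$, finitely determined, quasi-homogeneous map germ. Every topologically trivial one-parameter unfolding of $f$ is Whitney equisingular if and only if $f$ is in Case A with pattern $[1],\dots,[1]$, or in Case B with $d_2=d_1+1$, or in Case C.
\end{theorem}

Theorems \ref{types} and \ref{main} are proved in Section \ref{sec3}. Section \ref{sec4} contains the proof of Theorem \ref{ruas}, further consequences and examples.

\section{Preliminaries}

We write $(X,Y,Z)$ for the coordinates of $\CC^3$, $S=f(\CC^2)$ for the image of $f$, and $D(f)\subset\CC^2$ for its double point curve.

\subsection{Orbits and finite determinacy}\label{orbits}

The group $\CC^*$ acts by $u\cdot(x,y)=(u^ax,u^by)$ and $u\cdot(X,Y,Z)=(u^{d_1}X,u^{d_2}Y,u^{d_3}Z)$, and a map of type $(d_1,d_2,d_3;a,b)$ is equivariant. The map $(x,y)\mapsto[x^b:y^a]$ identifies the set of orbits in $\CC^2\setminus\{0\}$ with $\mathbb{P}^1$. The (punctured) $x$-axis and $y$-axis have stabilizers of orders $a$ and $b$, and the other orbits have trivial stabilizer. An orbit with trivial stabilizer is called \textit{free}. If an orbit $O$ has stabilizer of order $\sigma$ and $f|_O\neq0$, then the degree of $f|_O$ onto its image is
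\begin{equation}\label{degree}
\deg f|_O=\frac1\sigma\gcd\{d_i : f_i|_O\neq0\}.
\end{equation}

\begin{lemma}\label{MG}
A quasi-homogeneous map germ $f$ is finitely determined if and only if:
\begin{itemize}
\item[\rm(F1)] $f$ is an immersion on $\CC^2\setminus\{0\}$;
\item[\rm(F2)] every fibre of $f$ has at most two points;
\item[\rm(F3)] if $P\neq Q$ and $f(P)=f(Q)$, then the tangent planes $df_P(\CC^2)$ and $df_Q(\CC^2)$ are distinct.
\end{itemize}
\end{lemma}

\begin{proof}
By the Mather--Gaffney criterion \cite[Th. 2.1]{W1}, finite determinacy means that $f^{-1}(0)=\{0\}$ and that the only singularities off the origin are transverse double points, cross-caps and triple points. The last two are isolated, so the action excludes them. Finally, (F1) implies $f^{-1}(0)=\{0\}$, because an immersion cannot contract an orbit.
\end{proof}

Let $R_d$ be the part of weighted degree $d$ of $R=\CC[x,y]$. If $R_d\neq0$, its elements are the polynomials
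\begin{equation}\label{form}
h=x^iy^j\,\phi(x^b,y^a),
\end{equation}
where $0\leq i<b$ and $0\leq j<a$ depend only on $d$, and $\phi$ is a binary form of degree $\dim R_d-1$. We call $x^iy^j$ the \textit{fixed part} of $R_d$. It does not vanish on free orbits. We regard the roots of $\phi$ as orbits.

By Hermite interpolation, we may prescribe jets of $\phi$ at distinct orbits, provided that the total number of conditions is at most $\dim R_d$. At a point $P$ of a free orbit, $k$ conditions prescribe the $(k-1)$-jet of $h$ along a curve transverse to the orbit. By Euler's identity, two conditions prescribe $dh_P$.

\subsection{Plane curves and unfoldings}

The embedded topological type of a reduced plane curve germ $\gamma$ is equivalent to the characteristic exponents of its branches together with their intersection multiplicities. Suppose that $\gamma$ has multiplicity $M$ and is not tangent to $Y=0$ in the $(Y,Z)$-plane. Then it has $M$ Newton--Puiseux roots $Z=z_i(Y)$, and
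\begin{equation}\label{puiseux}
(\gamma'\cdot\gamma'')=\sum\ord_Y(z'-z''),\qquad \mu(\gamma)=\sum_{i\neq j}\ord_Y(z_i-z_j)-M+1,
\end{equation}
where $z'$ and $z''$ run over the roots of two distinct branches $\gamma'$ and $\gamma''$. See \cite{W2} for these facts.

All unfoldings $F=(f_t,t)$ have one parameter and preserve the origin, and so do all families of coordinate changes and of trivializing homeomorphisms. We use the definitions of topological triviality and Whitney equisingularity in \cite[Sec. 3 and 4]{RS}. An unfolding of a quasi-homogeneous germ has \textit{non-negative degree} if, for each $i$, the $i$-th component of $f_t$ has no term of weighted degree less than $d_i$.

\begin{theorem}\label{known}
Let $F=(f_t,t)$ be an unfolding of a finitely determined germ $f:(\CC^2,0)\to(\CC^3,0)$.
\begin{itemize}
\item[\rm(a)] {\rm(Callejas-Bedregal, Houston and Ruas; \cite[Cor. 40]{BP})} $F$ is topologically trivial if and only if $\mu(D(f_t))$ is constant.
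\item[\rm(b)] {\rm(\cite[Th. 5.3]{MNP})} $F$ is Whitney equisingular if and only if $\mu(D(f_t))$ and $\mu(\gamma_{f_t})$ are constant.
\item[\rm(c)] {\rm(\cite[Th. 1]{D})} If $f$ is quasi-homogeneous and $F$ has non-negative degree, then $F$ is topologically trivial.
\end{itemize}
\end{theorem}

\section{The slice of a quasi-homogeneous map germ of corank $2$}\label{sec3}

In Sections \ref{s31} and \ref{s32}, $f$ is a corank $2$ finitely determined germ of type $(d_1,d_2,d_3;a,b)$.

\subsection{The weights and degrees}\label{s31}

\begin{lemma}\label{axis}
If $a>1$, then one of the following holds.
\begin{itemize}
\item[\rm(i)] Two components of $f$ are non-zero on the $x$-axis, the third vanishes there to order one, and $a=2$.
\item[\rm(ii)] Modulo $y^2$, the components of $f$ are, in some order, $Ax^2$, $Bx^my$, $Cx^ny$, where $ABC\neq0$, $m,n\geq1$ and $m+n$ is odd.
\end{itemize}
If $b>1$, the same is true with $(x,a)$ and $(y,b)$ interchanged.
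\end{lemma}

\begin{proof}
By (F1), some component contains a monomial $x^ky$, and $k\geq1$ since the corank is $2$. Its degree is not divisible by $a$. So it has the form $yh$, with $h$ non-constant and non-zero on the $x$-axis.

Suppose that both other components are non-zero on the $x$-axis. Their degrees are then multiples of $a$. An orbit $O\subset V(h)$ has stabilizer of order $1$ or $b$, so $a$ divides $\deg f|_O$ by \eqref{degree}. By (F2), $a=2$.

Otherwise exactly one component is non-zero on the $x$-axis. By (F2) and the corank it restricts to $Ax^2$, and by its degree it contains no monomial $x^ky$. Modulo $y^2$ the others are $Bx^my$ and $Cx^ny$, where $B$ or $C$ might be zero. In this order of the coordinates, the tangent planes at $(\pm1,0)$ are spanned by $(1,0,0)$ and $(0,(\pm1)^mB,(\pm1)^nC)$. They are distinct exactly when $BC\neq0$ and $m+n$ is odd.

The inequality $a\geq b$ was not used, which gives the last assertion.
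\end{proof}

\begin{proposition}\label{necessary}
The type of $f$ belongs to one of the families {\rm(I)}, {\rm(II)}, {\rm(III)}. In family {\rm(II)}, alternative {\rm(i)} holds on the $x$-axis. In family {\rm(III)}, alternative {\rm(ii)} holds on the $x$-axis and, if $b=2$, the two components of even degree are non-zero on the $y$-axis.
\end{proposition}

\begin{proof}
Let $a=b=1$. If $\gcd(d_1,d_2,d_3)>1$, then $f$ is invariant under a non-trivial root of unity, contrary to (F3). Each $f_i$ vanishes on some orbit, so by \eqref{degree} and (F2) the other two degrees have greatest common divisor at most $2$. This is (I).

Let $a>1$, and suppose that (i) holds. Then $(a,b)=(2,1)$ and the degrees are $2m,2n,l$ with $m,n\geq2$ and $l\geq3$ odd. Each component vanishes on some orbit other than the $x$-axis, and such an orbit is free. As before, any two degrees have greatest common divisor at most $2$. This is (II).

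Suppose that (ii) holds, so that the degrees are $2a,am+b,an+b$. If $b\geq3$, Lemma \ref{axis} for the $y$-axis shows that each degree is congruent to $0$ or $a$ modulo $b$. This fails for $2a$, so $b\leq2$. The component of degree $2a$ vanishes on an orbit with stabilizer of order $1$ or $2$. By \eqref{degree} and (F2), $\gcd(am+b,an+b)$ divides $4$. But one of these two degrees is odd: their difference is odd if $a$ is odd, and both are odd if $a$ is even. Hence they are coprime, and this is (III). If $b=2$, all degrees are at least $5$, so none equals $2b$, and alternative (i) holds on the $y$-axis.

Finally, (II) and (III) are disjoint: for $(a,b)=(2,1)$, the former has one odd degree and the latter has two.
\end{proof}

\subsection{The topological type of the slice}\label{s32}

We begin with Cases A and B, where $2\leq d_1<d_2<d_3$. By Proposition \ref{necessary}, every orbit in $V(f_1)$ is free, except for the $x$-axis in Case B with $a=2$. Moreover,
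\begin{equation}\label{nozero}
f_2f_3\ \text{ has no zero on }\ V(f_1)\setminus\{0\}.
\end{equation}
On the $x$-axis this is alternative (i). On a free orbit it follows from \eqref{degree}, (F2) and $d_2\geq3$.

For $P\in V(f_1)\setminus\{0\}$, let $k(P)$ be the order of vanishing of $f_1$ along the orbit of $P$. If $k(P)\geq2$, the tangent plane at $P$ is $V(X)$. So, by (F3), of two such points with the same image at least one has $k=1$. In Case A, two orbits in $V(f_1)$ have the same image exactly when $f_3^{d_2}/f_2^{d_3}$ takes the same value on them. Together with (F2), this shows that the pattern of $f$ is well defined.

\begin{lemma}\label{roots}
In Cases A and B, let $\gamma=S\cap V(X-\alpha Y-\beta Z)$ with $\alpha\neq0$, regarded as a curve in the $(Y,Z)$-plane. Its only tangent is $Z=0$. Put $Y=s^{d_2}$. Each point $P$ with $f(P)=(0,1,c)$ for some $c$ gives $k=k(P)$ roots of $\gamma$, of the form
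\begin{equation}\label{root}
Z=s^{d_3}\bigl(c+\rho_P\,\zeta\,s^{\delta/k}+\text{higher order terms}\bigr),\qquad \zeta^k=1,
\end{equation}
and these are all the roots. They are power series in $s^{g/k}$, where $g=\gcd(k,\delta)$. If $k\geq2$, then $\rho_P\neq0$. If $P\neq Q$, $f(P)=f(Q)$ and $k(P)=k(Q)=1$, then $\rho_P\neq\rho_Q$.
\end{lemma}

\begin{proof}
Let $G$ be a reduced quasi-homogeneous equation of $S$. By \eqref{nozero} the $Z$-axis is not in $S$, so $G$ contains a monomial $Z^M$. All its other monomials have order greater than $M$, because $d_1,d_2<d_3$. Hence $G(\alpha Y+\beta Z,Y,Z)$ has tangent cone $Z^M$. The substitution $Y=s^{d_2}$, $Z=s^{d_3}v$ turns the equation of $\gamma$ into
\begin{equation}\label{subst}
G(\xi,1,v)=0,\qquad \xi=s^{\delta}(\alpha+\beta s^{d_3-d_2}v).
\end{equation}

The plane $Y=1$ is transverse to the action. So $G(\xi,1,v)$ is a reduced equation of the curve $\Gamma=S\cap\{Y=1\}$, which is the image of the smooth curve $f_2=1$. By Lemma \ref{MG}, $\Gamma$ has one smooth branch at $(\xi,v)=(0,c)$ for each $P\in f^{-1}(0,1,c)$, and two such branches are transverse. The branch of $P$ meets $\xi=0$ with multiplicity $k(P)$. Since $G(0,1,v)$ has degree $M$, the sum of all the $k(P)$ is $M$.

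If $k=1$, the branch is $v=c+\kappa\xi+O(\xi^2)$. The implicit function theorem gives a power series solution of \eqref{subst} with $\rho_P=\kappa\alpha$. Transverse branches have different slopes $\kappa$.

If $k\geq2$, the branch is $\xi=\kappa(v-c)^k+\cdots$ with $\kappa\neq0$. Put $s=\tau^{k/g}$ and $v=c+\tau^{\delta/g}w$. After division by $\tau^{k\delta/g}$, the equation becomes $\kappa w^k=\alpha+O(\tau)$. It has $k$ power series solutions $w(\tau)$, whose constant terms are the $k$-th roots of $\alpha/\kappa$.

We have found $M$ distinct roots, so there are no others.
\end{proof}

\begin{proposition}\label{caseA}
In Case A, $\gamma_f$ has the branches and intersection multiplicities stated in Theorem {\rm\ref{main}(A)}. For a fixed type, its embedded topological type determines the pattern. If $f_1$ has $r$ distinct irreducible factors and the pattern has $p$ blocks of the form $[k,1]$, then
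\begin{equation}\label{mu}
\mu(\gamma_f)=(Nd_2-1)(Nd_3-1)+\delta\,(N-r+2p).
\end{equation}
\end{proposition}

\begin{proof}
The blocks correspond to the values of $c^{d_2}$ in \eqref{root}, and conjugate roots have the same value. So each branch belongs to one block. An orbit of multiplicity $k$ in $V(f_1)$ contains $d_2$ points with $f_2=1$, and hence gives $kd_2$ roots. Each is a parametrization
\[
Y=\tau^{kd_2/g},\qquad Z=c\,\tau^{kd_3/g}+\rho_P\zeta\,\tau^{(kd_3+\delta)/g}+\cdots .
\]
Since $\gcd(d_2,d_3)=\gcd(k/g,\delta/g)=1$, and $\rho_P\neq0$ when $g<k$, it is primitive and has the stated exponents. The number of branches follows by counting roots.

Two roots with different coefficients $c$ differ in order $d_3/d_2$ with respect to $Y$. By Lemma \ref{roots}, two distinct roots with the same $c$, in a block $[k]$ or $[k,1]$, differ in order $(d_3+\delta/k)/d_2$. A branch of multiplicity $ed_2$ has $e$ roots for each of the $d_2$ values of $c$ in its block. Now \eqref{puiseux} gives the intersection multiplicities. It also gives
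\[
\mu(\gamma_f)=(Nd_2-1)(Nd_3-1)+\sum_{\text{blocks}}K(K-1)\,\delta/k,
\]
where $K$ is the size of the block. The summand is $(k-1)\delta$ for $[k]$ and $(k+1)\delta$ for $[k,1]$, which proves \eqref{mu}.

It remains to recover the pattern. Two branches of multiplicities $ed_2$ and $e'd_2$ lie in the same block exactly when their intersection multiplicity exceeds $ee'd_2d_3$. The multiplicities in a block add up to $Kd_2$, which gives $K$. A block with only one branch is $[K]$. In any other block an intersection multiplicity gives $k$, and the block is $[k]$ if $K=k$ and $[k,1]$ if $K=k+1$.
\end{proof}

\begin{proposition}\label{caseB}
In Case B, $\gamma_f$ is as stated in Theorem {\rm\ref{main}(B)}.
\end{proposition}

\begin{proof}
Here $b=1$, $\delta$ is odd, and $-1\in\CC^*$ acts on the target by $X\mapsto-X$. Let $P$ lie in a free orbit, with $f(P)=(0,1,c)$. Then $Q=(-1)\cdot P$ is a second point with the same image, and $k(P)=k(Q)$. Hence $k(P)=1$, and $V(f_1)$ contains $\lfloor d_1/a\rfloor$ free orbits. By (F2), distinct orbits in $V(f_1)$ have distinct images.

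The reflection $\xi\mapsto-\xi$ interchanges the branches of $\Gamma$ given by $P$ and $Q$. So $\rho_Q=-\rho_P$, and $\rho_P\neq0$ by Lemma \ref{roots}. As $d_2>2$, the $d_2$ roots coming from a free orbit form one branch with exponents $d_2,d_3,d_3+\delta$. If $a=2$, the $x$-axis gives $d_2/2$ roots of order $d_3/d_2$, which form one branch with exponents $d_2/2,d_3/2$. Roots of different branches have different coefficients $c$, so \eqref{puiseux} gives the intersection multiplicities.
\end{proof}

For later use, in Case C we allow terms of higher degree.

\begin{proposition}\label{caseC}
Let $f$ be in Case C, and let $h=(h_1,h_2,h_3)$ be a finitely determined germ such that $h_i-f_i$ has only terms of weighted degree greater than $d_i$. Then $\gamma_h$ is as stated in Theorem {\rm\ref{main}(C)}.
\end{proposition}

\begin{proof}
The slice is the image under $(h_2,h_3)$ of the curve $V(\ell)$, where $\ell=h_1-\alpha h_2-\beta h_3$ and $\alpha,\beta$ are generic.

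Let $a=b=1$. As $d_3\geq3$, the quadratic forms $f_1,f_2$ are coprime by \eqref{degree}, and $f_3\neq0$ by (F3). So $V(f_1-\alpha f_2)$ consists of two distinct lines, neither contained in $D(f)\cup V(f_3)$. The curve $V(\ell)$ is a node with these tangents. Its branches have images $(u^2+\cdots,\ c_ju^{d_3}+\cdots)$, $j=1,2$, with $c_j\neq0$. Since the two lines have different images under $f$, we have $c_1^2\neq c_2^2$. The result follows from \eqref{puiseux}.

Let $a>b$. By Proposition \ref{necessary}, after a quasi-homogeneous change of the coordinate $x$ we have $f_1=xy$, while $f_2$ contains $Ax^2$ and $f_3$ contains $Cx^ny$, with $AC\neq0$. Both $f_2$ and $f_3$ are non-zero on the $y$-axis: use Proposition \ref{necessary} if $b=2$, and \eqref{degree} if $b=1$. Comparing weights, we see that the terms of lowest ordinary degree of $\ell$, $h_2$ and $h_3$ are
\[
x(y-\alpha'x),\qquad Ax^2,\qquad x^n(Cy+C'x),
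\]
where $C'$ and $\alpha'-A\alpha$ do not depend on $\alpha,\beta$. So $V(\ell)$ is again a node. On the branch tangent to $y=\alpha'x$, the orders of $h_2$ and $h_3$ are $2$ and $n+1$.

The other branch is a graph $x=\chi(y)$, with $1+\ord\chi=\ord\ell(0,y)>(a+b)/b$. Thus $\ord\chi>a/b$, and the orders of $h_2$ and $h_3$ on this branch are $d_2/b$ and $d_3/b$. They are coprime because $n$ is even. Since $d_3/d_2<(n+1)/2$, the intersection multiplicity is $2\cdot(d_2/b)\cdot(d_3/d_2)=2d_3/b$.
\end{proof}

\subsection{Realization of the types and patterns}

Fix a type in one of the families (I)--(III), and let $E=R_{d_1}\oplus R_{d_2}\oplus R_{d_3}$. All degrees exceed $a$, so every element of $E$ has corank $2$. In all three families,
\begin{equation}\label{gcds}
\gcd(d_1,d_2,d_3)=1\qquad\text{and}\qquad\gcd(d_i,d_j)\leq2\quad(i\neq j).
\end{equation}
The fixed parts of the $R_{d_i}$ are as follows. In (I) they are all $1$. In (II) they are $1$ for the even degrees and $y$ for the odd one. In (III) the fixed part is $1$ for the degree $2a$. For the other two degrees it is $y$, except that it is $xy$ for the odd degree when $b=2$.

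If the type is in Case A with $N\geq2$, we also fix a pattern of size $N$, and we call this the \textit{marked} situation. Let $k_1,\dots,k_r$ be the entries of the blocks, so that a block $[k,1]$ contributes two entries and $\sum k_j=N$. Choose $c_1,\dots,c_r\in\CC^*$ such that $c_j=c_{j'}$ for entries of the same block, and $c_j^{d_2}\neq c_{j'}^{d_2}$ otherwise. In the unmarked situation put $r=0$. We always have
\begin{equation}\label{room}
\dim R_{d_3}\geq r+2 .
\end{equation}
For $r=0$ this is clear from the list of types. In the marked situation $b=1$ and $\dim R_{d_3}=\lfloor d_3/a\rfloor+1$. This is at least $N+2$, because $d_3\geq d_1+2$ in (I) and (II), while $N=2$ and $n\geq3$ in (III).

For $f\in E$, let $\phi_i$ be the binary form associated with $f_i$ by \eqref{form}. Let $(J_1,J_2,J_3)=f_x\times f_y$ be the signed maximal minors of $df$. We will first find a map with the following properties, and then deform it to a finitely determined one.
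\begin{itemize}
\item[(G1)] $f$ is an immersion on $\CC^2\setminus\{0\}$.
\item[(G2)] The $\phi_i$ are pairwise coprime and do not vanish at non-free orbits.
\item[(G3)] If $d_i$ is the only odd degree, then $\phi_i$ has simple roots and $J_i$ does not vanish at them.
\item[(G4)] There are points $P_1,\dots,P_r$ in distinct free orbits with $f(P_j)=(0,1,c_j)$, $k(P_j)=k_j$ and $J_1(P_j)\neq0$. If $j\neq j'$ and $c_j=c_{j'}$, the tangent planes at $P_j$ and $P_{j'}$ are distinct.
\end{itemize}
Conditions (G1)--(G3) are open in $E$, because the space of orbits is compact.

\begin{lemma}\label{start}
Some $f\in E$ satisfies {\rm(G1)--(G4)}.
\end{lemma}

\begin{proof}
Choose coprime $\phi_1,\phi_2$ which do not vanish at non-free orbits. We take their roots simple, except that in the marked situation the roots of $\phi_1$ have multiplicities $k_1,\dots,k_r$. In that situation we call these roots marked, and we pick $P_j$ in the $j$-th one with $f_2(P_j)=1$.

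One of the fixed parts of $f_1,f_2$ is $1$, so $(f_1,f_2)$ vanishes only at the origin. Hence $J_3\not\equiv0$, and by Euler's identity $(f_1,f_2)$ has rank at least $1$ off the origin. Consider the affine space
\[
L=\{f_3\in R_{d_3} : f_3(P_j)=c_j\text{ for all }j\}.
\]
By \eqref{room}, we can impose two more interpolation conditions on elements of $L$. Each of the following properties therefore holds on a non-empty Zariski open subset of $L$.
\begin{enumerate}
\item $\phi_3$ does not vanish at the non-free orbits, at the roots of $\phi_1\phi_2$, or at the finitely many orbits in $V(J_3)$.
\item $f$ is an immersion along every unmarked free orbit in $V(J_3)$, and $J_i\neq0$ at every unmarked root of $\phi_i$, for $i=1,2$. Indeed, $df_3$ can be prescribed at a point of any one such orbit, and $df_{3-i}\neq0$ at the roots of $\phi_i$.
\item $J_1(P_j)\neq0$, and the tangent planes in (G4) are distinct. Indeed, let $\tau_j\neq0$ be tangent at $P_j$ to the curve $f_2=1$. Any two of the numbers $df_3(\tau_j)$ can be prescribed, and $J_1(P_j)\neq0$ means $df_3(\tau_j)\neq0$. The tangent plane at $P_j$ is spanned by $(0,d_2,d_3c_j)$ and $(df_1(\tau_j),0,df_3(\tau_j))$. In each pair one of the points has $k_j=1$, that is, $df_1(\tau_j)\neq0$. So its plane can be moved while the other stays fixed.
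\item $\phi_3$ has simple roots. Indeed, take $\phi_3$ coming from a non-zero element of $L$, and a form $\omega$ of the same degree which is coprime to $\phi_3$ and vanishes at the marked roots. Then $\phi_3+t\omega$ has simple roots for all but finitely many $t$.
\end{enumerate}
Take $f_3$ with all these properties. Then (G2) and (G4) hold. So does (G3), since $d_1$ is not the only odd degree in the marked situation. The map $f$ is an immersion along all free orbits. On a non-free orbit, (G2) and the list of fixed parts show that one component is non-zero and another vanishes to order one. So $f$ is an immersion there as well.
\end{proof}

\begin{lemma}\label{oneorbit}
Suppose that $f\in E$ satisfies {\rm(G1)--(G3)}. Then $f$ is at most $2$-to-$1$ on each orbit, and {\rm(F3)} holds for two points of the same orbit. In family {\rm(III)}, no other orbit has the same image as the $x$-axis.
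\end{lemma}

\begin{proof}
In family (III), $f$ has the form of Lemma \ref{axis}(ii) along the $x$-axis. The computation in that lemma shows that $f$ is $2$-to-$1$ there, with distinct tangent planes. This is the only orbit on which two components vanish, which proves the last assertion. On any other non-free orbit $f$ is injective, by \eqref{degree} and \eqref{gcds}.

On a free orbit $O$ at most one component vanishes, so $\deg f|_O\leq2$. If equality holds, then $O$ is a root of $\phi_i$, where $d_i$ is the only odd degree. The two tangent planes are interchanged by the action of $-1$, which changes the sign of the $i$-th coordinate. A plane invariant under this reflection is either the mirror itself or contains the $i$-th axis. These possibilities mean $df_i=0$ and $J_i=0$ on $O$, respectively, and (G3) excludes both.
\end{proof}

It remains to separate distinct orbits without losing the pattern. We adapt the classical argument with normal vector fields for curves with prescribed tangencies to a line (see \cite[Sec. 2]{CH}). Put $\epsilon=d_1+d_2+d_3-a-b$, and define the normal part of a variation of $f$ by
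\[
\nu_f:E\to R_\epsilon,\qquad \nu_f(h)=h_1J_1+h_2J_2+h_3J_3 .
\]

\begin{lemma}\label{onto}
If $f$ satisfies {\rm(G1)}, then $\nu_f$ is surjective.
\end{lemma}

\begin{proof}
The ideal $J=\langle J_1,J_2,J_3\rangle$ has finite codimension in $R$. Its generators have degrees $\epsilon-d_i$. By the Hilbert--Burch theorem, their module of relations is free on $f_x$ and $f_y$, which have degrees $\epsilon-a$ and $\epsilon-b$ (compare the count of cross-caps in \cite{M}). So the Hilbert series of $R/J$ is
\[
\frac{1-\sum_iq^{\epsilon-d_i}+q^{\epsilon-a}+q^{\epsilon-b}}{(1-q^a)(1-q^b)}.
\]
This is a polynomial of degree less than $\epsilon$. Hence $R_\epsilon=J\cap R_\epsilon=\nu_f(E)$.
\end{proof}

\begin{proposition}\label{exists}
There is a finitely determined $f\in E$ which, in the marked situation, has the given pattern.
\end{proposition}

\begin{proof}
Let $f^0$ be given by Lemma \ref{start}.

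\medskip
\noindent\textit{Step 1: a manifold of deformations.} In the unmarked situation, let $\mathcal M$ be a small neighbourhood of $f^0$ in $E$, and put $\epsilon'=\epsilon$.

In the marked situation, we use $J_1(P_j)\neq0$ and the inverse function theorem. For $f$ near $f^0$ we can write $f_1=\psi_{f,j}(f_2,f_3)$ near $P_j$, with $\psi_{f,j}(Y,Z)$ holomorphic in $(f,Y,Z)$. Let $P_j(f)$ be the point near $P_j$ where $(f_2,f_3)=(1,c_j)$. Near $f^0$, define
\[
\Theta(f)=\left(\frac{\partial^i\psi_{f,j}}{\partial Z^i}(1,c_j)\right)_{1\leq j\leq r,\ 0\leq i<k_j}\in\CC^N,\qquad \mathcal M=\Theta^{-1}(0).
\]
For $f\in\mathcal M$, the polynomial $f_1$ vanishes to order at least $k_j$ along the orbit of $P_j(f)$. Since $\deg\phi_1=N$, these orders are exact and $f_1$ has no other zeros.

Let $\dot\psi$ be the derivative of $\psi_{f,j}$ in the direction $h\in E$. Differentiating $f_1=\psi_{f,j}(f_2,f_3)$, and using $(J_1,J_2,J_3)=J_1\cdot(1,-\partial_Y\psi_{f,j},-\partial_Z\psi_{f,j})$, we get
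\[
\dot\psi(f_2,f_3)=\nu_f(h)/J_1 .
\]
So, up to an automorphism of $\CC^N$, $d\Theta_f(h)$ is the list of the $(k_j-1)$-jets of $\nu_f(h)$ at the points $P_j(f)$, along the curve $f_2=1$. We have $\dim R_\epsilon\geq N$. By Lemma \ref{onto} and interpolation, $\Theta$ is a submersion. Thus $\mathcal M$ is a manifold and, for $f\in\mathcal M$,
\[
\nu_f(T_f\mathcal M)=f_1R_{\epsilon'},\qquad\text{where now }\ \epsilon'=\epsilon-d_1 .
\]
In both situations we shrink $\mathcal M$ so that all its elements satisfy (G1)--(G4).

\medskip
\noindent\textit{Step 2: three independent normal displacements.} Let $U_f$ be obtained from $\CC^2\setminus\{0\}$ by removing the $x$-axis in family (III), and removing $V(f_1)$ in the marked situation. We check that $\dim R_{\epsilon'}\geq3$ and that the fixed part of $R_{\epsilon'}$ has no zero in $U_f$.
\begin{itemize}
\item In (I), $\epsilon'\geq d_2+d_3-2\geq3$, and the fixed part is $1$.
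\item In (II), $\epsilon'$ is even and at least $4$, and the fixed part is $1$.
\item In (III), $\epsilon'=ae+b$, where $e=m+n-1$ in the marked situation (in which $m\geq2$) and $e=m+n+1$ otherwise. So $e$ is even and at least $4$. The fixed part is $y$, and the dimension is $e/b+1\geq3$.
\end{itemize}
Therefore, as $h$ runs over $T_f\mathcal M$, the polynomial $\nu_f(h)$ takes arbitrary values at any three points of $U_f$ in distinct orbits.

\medskip
\noindent\textit{Step 3: transversality.} For $q=2,3$, consider the map
\[
(f,Q_1,\dots,Q_q)\longmapsto(f(Q_1),\dots,f(Q_q))\in(\CC^3)^q,
\]
defined for $f\in\mathcal M$ and points $Q_i\in U_f$ in pairwise distinct orbits. It is a submersion. Indeed, moving $Q_i$ produces the tangent plane at $Q_i$, and $\nu_f(h)(Q_i)$ is a coordinate for $h(Q_i)$ modulo that plane.

By the parametric transversality theorem, there is $f\in\mathcal M$ for which the resulting maps of $(Q_1,\dots,Q_q)$ are transverse to:
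\begin{itemize}
\item[(a)] the diagonal of $(\CC^3)^2$;
\item[(b)] the diagonal copy in $(\CC^3)^2$ of each coordinate plane;
\item[(c)] the small diagonal of $(\CC^3)^3$.
\end{itemize}
In (b) and (c) the codimensions are $4$ and $6$, so the preimages are discrete. They are also invariant under $\CC^*$, so they are empty.

We verify (F2) and (F3) for this $f$. In the marked situation, $f$ is injective on each orbit in $V(f_1)$. So (G4) gives both conditions for the fibres over $X=0$, and it gives the required pattern. Lemma \ref{oneorbit} covers the fibres contained in one orbit, including those which meet the $x$-axis in family (III). Any remaining fibre other than $\{0\}$ lies in $U_f$ and, by (c), meets exactly two orbits. By (b), no component of $f$ vanishes on them. Hence $f$ is injective on each, by \eqref{degree} and \eqref{gcds}. So the fibre has two points, and their tangent planes are distinct by (a). By Lemma \ref{MG}, $f$ is finitely determined.
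\end{proof}

\begin{proof}[Proof of Theorems \ref{types} and \ref{main}]
Theorem \ref{types} follows from Propositions \ref{necessary} and \ref{exists}. The slices are described by Propositions \ref{caseA}, \ref{caseB} and \ref{caseC}, and Proposition \ref{caseA} distinguishes the patterns. Every pattern occurs by Proposition \ref{exists}; for $N=1$ there is only one. Finally, there is one block of size $1$ and there are two of each larger size, which gives the generating function.
\end{proof}

\section{Some applications and examples}\label{sec4}

\subsection{Some applications}

The first consequence says how much of the corank $1$ theorem survives in general.

\begin{corollary}
Let $f:(\CC^2,0)\to(\CC^3,0)$ be a singular, finitely determined, quasi-homogeneous map germ of any corank. Then every branch of $\gamma_f$ has two or three characteristic exponents. The weights and degrees determine the embedded topological type of $\gamma_f$, except precisely when $f$ has corank $2$ and is in Case A with $N\geq2$.
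\end{corollary}

\begin{proof}
A type in (I)--(III) is carried only by germs of corank $2$. So the result follows from Theorem \ref{main} and \cite[Th. 1.1]{S}.
\end{proof}

In corank $1$, an unfolding which preserves the type is always Whitney equisingular \cite[Sec. 4.1]{S}. In corank $2$ we obtain the following criterion.

\begin{corollary}\label{degzero}
Let $f$ be as in Theorem {\rm\ref{main}}, and let $F=(f_t,t)$ be an unfolding in which every $f_t$ has the type of $f$. In Cases B and C, $F$ is Whitney equisingular. In Case A, $F$ is Whitney equisingular if and only if the pattern of $f_t$ is constant, and this holds if and only if the number $r-2p$ in \eqref{mu} is constant.
\end{corollary}

\begin{proof}
By Theorem \ref{known}, $F$ is Whitney equisingular exactly when $\mu(\gamma_{f_t})$ is constant. This settles Cases B and C. In Case A it is equivalent to the constancy of $r-2p$, by \eqref{mu}. By Lemma \ref{roots}, the plane $X=Y$ cuts a slice of the generic type for every $t$. A family of plane curves with constant Milnor number has constant topological type, so Proposition \ref{caseA} finishes the proof.
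\end{proof}

We turn to arbitrary topologically trivial unfoldings. The next result is a converse of Theorem \ref{known}(c). In corank $1$ it is due to Silva and Silva Jr., and the two results together answer \cite[Question 2]{SS} for germs from $\CC^2$ to $\CC^3$. The idea of starting from Varchenko's theorem is taken from \cite{SS}.

We use that theorem \cite{V} in the following form. Let $\lambda_0$ be quasi-homogeneous of degree $e_0$ with an isolated critical point, and let $\lambda_t$ be a deformation with $\lambda_t(0)=0$ and constant Milnor number at $0$. Then, after a holomorphic family of coordinate changes which is the identity for $t=0$, $\lambda_t$ has no term of weighted degree less than $e_0$.

\begin{proposition}\label{upper}
Let $f$ be as in Theorem {\rm\ref{main}}, and let $F=(f_t,t)$ be a topologically trivial unfolding of $f$. Then $F$ has non-negative degree after holomorphic families of coordinate changes in source and target which are the identity for $t=0$.
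\end{proposition}

\begin{proof}
The double point space $D(F)$ is a hypersurface with equation $\lambda_t(x,y)$, where $\lambda_t$ defines the reduced curve $D(f_t)$ \cite{MNP}. We can take $\lambda_0$ quasi-homogeneous, of degree $e_0$ say. By Theorem \ref{known}(a) and Varchenko's theorem, we may assume that $\lambda_t$ has no term of degree less than $e_0$.

\medskip
\noindent\textit{Step 1: the pairs of identified points.} For each orbit $O_j\subset D(f)$, let $\sigma_j$ be the order of its stabilizer. Choose $P_j\in O_j$ and a line $\Sigma_j$ through $P_j$ which is transverse to $O_j$ and invariant under the stabilizer. The function $u^{-e_0}\lambda_t(u\cdot P)$ is holomorphic and equals $\lambda_0(P)$ for $t=0$. So it has a unique zero $P=P_j(u,t)\in\Sigma_j$ near $P_j$, holomorphic in $(u,t)$. By uniqueness, $u\cdot P_j(u,t)$ is a holomorphic function of $w=u^{\sigma_j}$ and $t$.

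For $t=0$ these maps normalize the branches of $D(f)$. Every component of $D(F)$ contains such a branch, and $D(F)$ is smooth along $D(f)\setminus\{0\}$. Hence the finite maps $(w,t)\mapsto(u\cdot P_j(u,t),t)$ form the normalization of $D(F)$.

By Lemma \ref{MG}, $F$ has exactly two transverse sheets near each non-zero point of $f(D(f))$. So $D(F)$ has degree $2$ over every component of its image, and the interchange of the two preimages lifts to a holomorphic involution of the normalization. The involution preserves $t$. It also preserves $\{w=0\}$, because $f_t^{-1}(0)=\{0\}$ by topological triviality. Thus it sends the $j$-th component to the $j'$-th, say, by $(w,t)\mapsto(\theta w,t)$, with $\theta$ a unit.

We have $\sigma_j=\sigma_{j'}$, since for $j\neq j'$ the map $f$ sends $O_j$ and $O_{j'}$ bijectively onto the same orbit. Choose a holomorphic root $\eta=\theta^{1/\sigma_j}$, and put $Q_j(u,t)=\eta\cdot P_{j'}(\eta u,t)$. Then
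\begin{equation}\label{glue}
f_t(u\cdot P_j(u,t))=f_t(u\cdot Q_j(u,t)),
\end{equation}
and $Q_j(0,0)$ is the second point of the fibre of $f$ through $P_j$.

\medskip
\noindent\textit{Step 2: initial forms.} Set
\[
A_e(t)=\{h\in R_e : h(P_j(0,t))=h(Q_j(0,t))\text{ for all }j\}.
\]
For fixed $e$ and small $t$, we have $\dim A_e(t)\leq\dim A_e(0)$. If a function $G\circ f_t$ has no term of degree less than $e$, then its part of degree $e$ lies in $A_e(t)$. This follows by applying $G$ to \eqref{glue} and comparing the coefficients of $u^e$.

Furthermore, $A_e(0)=\CC[f_1,f_2,f_3]\cap R_e$. Indeed, any $h\in A_e(0)$ is constant on the fibres of $f$. Since $S\setminus\{0\}$ has only transverse double points, $h$ descends to a holomorphic function on it. This function extends over $0$, because the hypersurface $S$ has depth $2$. So $h=G\circ f$, and we may replace $G$ by its part of weighted degree $e$.

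\medskip
\noindent\textit{Step 3: new target coordinates.} Fix $i$. Let $W$ be the space of polynomials in $X,Y,Z$ without constant term and of weighted degree at most $d_i$. Let $T_t:W\to\bigoplus_{0<e<d_i}R_e$ send $G$ to the truncation of $G\circ f_t$. By Step 2,
\[
\rank T_t\leq\sum_{0<e<d_i}\dim A_e(t)\leq\sum_{0<e<d_i}\dim A_e(0)=\rank T_0 .
\]
The rank is lower semicontinuous, so it is constant, and the kernels form a holomorphic vector bundle. The $i$-th coordinate function lies in $\ker T_0$, so it extends to a holomorphic family $G_{i,t}\in\ker T_t$. The required change of coordinates is $(G_{1,t},G_{2,t},G_{3,t})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ruas}]
By Proposition \ref{upper} and Theorem \ref{known}, we must decide when $\mu(\gamma_{f_t})$ is constant for every unfolding of non-negative degree. For such an unfolding, let $\bar f_t\in E$ consist of the terms of degrees $d_1,d_2,d_3$ of the components of $f_t$. It is finitely determined for small $t$. Case C now follows from Proposition \ref{caseC}, applied to $\bar f_t$.

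In Case A, the pattern is $[1],\dots,[1]$ exactly when $\phi_1$ has simple roots at which $f_3^{d_2}/f_2^{d_3}$ takes distinct values. This is a Zariski open condition, and by Proposition \ref{exists} some finitely determined $h\in E$ satisfies it. If $f$ has another pattern, then $f+t(h-f)$ is not Whitney equisingular, by Corollary \ref{degzero}.

There remain Case A with pattern $[1],\dots,[1]$, and Case B. In both, $f_1$ is reduced and the orbits in $V(f_1)$ have distinct images, and the same holds for $\bar f_t$. For fixed $t$ and generic $\alpha,\beta$, the curve $f_{t,1}-\alpha f_{t,2}-\beta f_{t,3}=0$ has reduced weighted initial form $\bar f_{t,1}$. As in Step 1 of the preceding proof, it has one branch $u\mapsto u\cdot P(u)$ for each orbit in $V(\bar f_{t,1})$, and we may take $\bar f_t(P(0))=(0,1,c)$. The image of this branch is
\[
(Y,Z)=(u^{d_2}+\cdots,\ c\,u^{d_3}+\cdots).
\]
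The map $f_t$ is generically injective on the preimage of a generic plane. So this parametrization is primitive in $u$ for a free orbit, and in $u^2$ for the non-free one. It follows that the branches of $\gamma_{f_t}$ have the same first two characteristic exponents and the same intersection multiplicities as those of $\gamma_f$. In Case A there are no other exponents, so $\mu(\gamma_{f_t})$ is constant.

In Case B, each free orbit gives a third exponent, which is at least $d_3+1$. By \eqref{puiseux}, the Milnor number is strictly increasing in these exponents. For $t=0$ they all equal $d_3+\delta$. If $\delta=1$, then $\mu(\gamma_{f_t})\geq\mu(\gamma_f)$, and equality holds by upper semicontinuity.

If $\delta>1$, choose $h\in R_{d_3+1}$ which does not vanish on the free orbits in $V(f_1)$, and let $f_t=(f_1,f_2,f_3+th)$. For each such orbit we take $P(u)$ on the curve $f_2=1$. Then $f_1(P(u))=O(u^\delta)$, so $P(u)=P(0)+O(u^\delta)$, and the image of the branch is
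\[
(Y,Z)=\bigl(u^{d_2},\ c\,u^{d_3}+t\,h(P(0))\,u^{d_3+1}+\cdots\bigr).
\]
For $t\neq0$ the third exponents drop to $d_3+1$. This unfolding is therefore topologically trivial but not Whitney equisingular.
\end{proof}

\subsection{Examples}

\begin{example}\rm
For the type $(2,3,5;1,1)$ we have $N=2$ and $\delta=1$. The germs in \eqref{three} realize, in order, the pattern with two blocks $[1]$, the pattern $[2]$ and the pattern $[1,1]$. Formula \eqref{mu} gives $45$, $46$ and $47$, in agreement with the computations of \cite{RS}. The corresponding topological types are the three tabulated in \cite[Sec. 4.2]{S}, and by Theorem \ref{main} there are no others.

We have not used the first two representatives printed in the arXiv version of \cite{S}. The germ $(x^2+xy,y^3,(x+y)^5)$ is $3$-to-$1$ on $x+y=0$. For $(x^2-xy+y^2,y^3,(x+y)^5)$, the function $f_3^3/f_2^5$ takes the distinct values $\pm3^{15/2}i$ on $V(f_1)$, so this germ does not realize $[1,1]$.
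\end{example}

\begin{example}\rm
There is a finitely determined germ of type $(2,3,4;1,1)$ with pattern $[2]$. Its slice is irreducible with exponents $6,8,9$. It has the least Milnor number, $36$, among the branches of multiplicity $6$ with three characteristic exponents. In corank $1$, minimality of this kind makes every topologically trivial unfolding Whitney equisingular \cite[Th. 1.1]{SS}. By Theorem \ref{ruas}, this fails for the present germ (compare \cite[Question 1]{SS}).
\end{example}

We end with Table \ref{tab}, which lists all the slices for some small types with distinct weights.

\begin{table}[!h]
\caption{Slices of corank $2$ germs with distinct weights.}\label{tab}
\centering
{\def\arraystretch{1.3}
\begin{tabular}{c|c|l|c|c|c}
\hline
Type & Family & Case, pattern & Exponents of the branches & Intersection & $\mu(\gamma_f)$\\
\hline
$(4,5,6;2,1)$ & II & A, $[1],[1]$ & $(5,6)$, $(5,6)$ & $30$ & $99$\\
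 & & A, $[2]$ & $(10,12,13)$ & -- & $100$\\
 & & A, $[1,1]$ & $(5,6)$, $(5,6)$ & $31$ & $101$\\
\hline
$(3,4,10;2,1)$ & II & B & $(4,10,11)$, $(2,5)$ & $20$ & $71$\\
\hline
$(6,8,11;3,2)$ & III & A, $[1]$ & $(8,11)$ & -- & $70$\\
\hline
$(3,4,5;2,1)$ & III & C & $(2,3)$, $(4,5)$ & $10$ & $33$\\
\hline
$(5,6,8;3,2)$ & III & C & $(2,3)$, $(3,4)$ & $8$ & $23$\\
\hline
\end{tabular}}
\end{table}

\end{document}
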